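# Strictly positive coinduction is conservative over Heyting arithmetic, without speed-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arai proved that finitely iterated fixed points of strictly positive operators are conservative over Heyting arithmetic HA. We show that the fixed points may be required to be *greatest*, with coinduction for all formulas, and that they can still be eliminated from proofs *in polynomial time*. The result holds over every intuitionistic theory with lists and full list induction. For transfinite iterations we prove conservativity over iterated comprehension for all arithmetical sentences, where only negative and Π⁰₂ sentences were covered before.

## 1. Introduction

A predicate X is *strictly positive* in a formula if it does not occur in the antecedent of an implication. Here ¬φ means φ→⊥. For such a formula Φ(X,x), consider the axioms

- **(Fix)** ∀x (P(x) ↔ Φ(P,x)),
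- **(Coind)** ∀x (ψ(x) → Φ(ψ,x)) → ∀x (ψ(x) → P(x)).

### Previous results

The best conservation results I know of concern (Fix) alone.

1. Building on [8, 2, 16], Arai [3] proved that the intuitionistic theory $\widehat{ID}^{i}_{<\omega}(SP)$ of finitely iterated strictly positive fixed points is conservative over HA. Granberg Olsson and Leigh [14] gave a second proof for one iteration; see also [13].
2. Arai [4] proved the analogue for one fixed point over classical set theories, with Foundation extended to the new language.
3. Rüede and Strahm [16] proved that the transfinitely iterated theory $\widehat{ID}^{i}_{\alpha}$ is conservative over the theory $ACA^{-i}_{\alpha}$ of iterated arithmetical comprehension, for negative and Π⁰₂ sentences.

### New results

Let HA^ν be the theory of finitely iterated strictly positive fixed points with both (Fix) and (Coind). Induction and coinduction are available for all formulas. In particular, ψ may contain P, and predicates defined after P, in any position.

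**Theorem 1.** *HA^ν is conservative over HA. Moreover, a polynomial-time algorithm transforms every HA^ν-proof of an arithmetical sentence into an HA-proof of that sentence.*

Deleting (Coind) and the time bound gives Arai's theorem. To my knowledge the polynomial bound is new even for his theory. Theorems 2–4 below strengthen results 2 and 3 as well.

Coinduction is a large addition. With classical logic, Arai's theory has the predicative ordinal Γ₀ [11]. By complementation, classical HA^ν is the impredicative theory $ID_{<\omega}$, of the strength of Π¹₁-CA₀ [9].

Two natural variants of Theorem 1 are known to fail. Least fixed points are not conservative, even intuitionistically [9]. Arbitrary positive operators give, by negative translation, classical $\widehat{ID}_1$, which proves the consistency of PA [11].

### Method and credits

We use a single realizability interpretation with many-valued application. A program may guess any witness to a true formula of the base language. Base formulas are then self-realizing, so no forcing step is needed. This avoids the difficulty with forcing described in [4, §1].

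Several ingredients have precedents:

- Realizability reduces strictly positive operators to accessibility operators in [16], and Arai [4] defines fixed points of the latter by finite paths.
- Self-realization by oracles goes back to Goodman [12]; see also [6].
- Many-valued computation and realizability appear in [15, 10].
- Realizing coinduction by corecursion is standard [7]. For constructions of coinductive predicates in type theory, see [17].
- Keeping an iterated definition short by using the previous stage only once is familiar in classical logic [5]. Section 7 gives a construction that works intuitionistically.

## 2. The general statements

Logic is intuitionistic first-order logic with equality. Proofs are sequences of natural deduction sequents, annotated with their justifications, and lines may be reused. Size is the number of symbols. A proof with fixed point predicates includes a list of their definitions, in which earlier predicates are referred to by name. Schemes allow parameters.

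For a formula y≺x with no other free variables, TI(≺) is the scheme

∀x (∀y (y≺x → φ(y)) → φ(x)) → ∀x φ(x).

A **base theory** is a theory T in a language L, together with a set 𝒲 of L-definable relations for which T proves TI for all L-formulas. We require a constant 0, a function symbol ⟨·,·⟩, and formulas List(s) and t⊑s ("t is a tail of s") such that T proves:

- **(L1)** ⟨x,y⟩≠0, and ⟨x,y⟩=⟨x′,y′⟩ → x=x′ ∧ y=y′;
- **(L2)** List(s) ↔ s=0 ∨ ∃x,t (s=⟨x,t⟩ ∧ List(t));
- **(L3)** t⊑0 ↔ t=0, and List(s) → (t⊑⟨x,s⟩ ↔ t=⟨x,s⟩ ∨ t⊑s).

We also require 𝒲 to contain the relation t≺s given by List(t) ∧ ∃x s=⟨x,t⟩. By (L2), TI for this relation yields induction on lists. Equality need not be decidable.

Tuples are nested pairs. The *tags* τ₀=0 and τᵢ₊₁=⟨0,τᵢ⟩ are provably distinct.

**Examples.** HA, with symbols for the primitive recursive functions, is a base theory. Let ⟨x,y⟩ be the Cantor pair plus one, let every number be a list, and let 𝒲 consist of < and the list relation.

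CZF, IZF, ZF and the set theories of [4] are also base theories. Add symbols for ∅ and ordered pairs, define List and ⊑ by finite sequences, and put ∈ in 𝒲. A classical theory is treated by taking all its theorems as axioms.

**Finite iteration.** Put L₀=L. Obtain Lₙ₊₁ from Lₙ by adding a unary predicate P for every Φ(X,x) in Lₙ(X) with X strictly positive and only x free. The theory T^ν, in the union of these languages, consists of T, (Fix), (Coind), and TI for the relations in 𝒲. Both schemes apply to all formulas. Parameters and simultaneous definitions can be coded by pairing.

**Theorem 2.** *For every base theory T, the theory T^ν is conservative over T. A T^ν-proof π of an L-sentence can be transformed in polynomial time into a proof of that sentence in the language L. The new proof uses only the T-axioms of π, (L1)–(L3), and L-instances of TI for relations in 𝒲.*

This implies Theorem 1. Over HA, (L1)–(L3) have fixed proofs. Fixed schematic derivations give ordinary induction from TI(<), and both TI schemes from ordinary induction.

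**Transfinite iteration.** Fix ≺ in 𝒲 and an L-formula δ(a) specifying the stages. For a binary predicate P, let $P_{\prec a}(b,y)$ mean b≺a ∧ P(b,y).

The theory $T^\nu_\prec$ has a binary predicate P for each Φ(X,Y,a,x) in L(X,Y) with X strictly positive and only a,x free. The binary predicate Y may occur anywhere. The axioms are:

- T, and TI for the relations in 𝒲 and all formulas;
- for all a with δ(a), (Fix) and (Coind) for P(a,·) with respect to $\Phi(X,P_{\prec a},a,x)$.

Let $T^{\rm rec}_\prec$ be the fragment with only those predicates whose operator does not contain X. Apart from T and TI, it asserts only iterated comprehension:

$$\delta(a)\to\forall x\,\big(H(a,x)\leftrightarrow\theta(H_{\prec a},a,x)\big).$$

**Theorem 3.** *The theories $T^\nu_\prec$ and $T^{\rm rec}_\prec$ prove the same L-sentences.*

For example, let ≺ be a standard ordering of the ordinals below α, let δ define these ordinals, and let T=HA+TI(≺). Then $T^{\rm rec}_\prec$ is our formulation of $ACA^{-i}_\alpha$, and $T^\nu_\prec$ is $\widehat{ID}^{i}_\alpha$ plus coinduction. So Theorem 3 removes the restriction to negative and Π⁰₂ sentences in result 3.

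**Theorem 4.** *Let T be a set theory containing CZF, such as IZF or ZF. Then T^ν together with Strong Collection for all its formulas is conservative over T.*

## 3. Definable fixed points

Throughout, U is an extension of T, possibly with more predicates, that has TI for the relations in 𝒲 and all its formulas. We write C⊆A for ∀x(C(x)→A(x)). We call C *B-closed* if C(x) ∧ B(x,y) implies C(y). A formula is a *greatest fixed point* if it satisfies (Fix) and all instances of (Coind).

For formulas A(x) and B(x,y), possibly with parameters, define

B\*(x,y) :≡ ∃s [ List(s) ∧ ⟨x,0⟩⊑⟨y,s⟩ ∧ ∀u,v,t (⟨v,⟨u,t⟩⟩⊑⟨y,s⟩ → B(u,v)) ],

G[A,B](x) :≡ ∀y (B\*(x,y) → A(y)).

Note that B occurs only once in G[A,B].

**Lemma 5.** *For G=G[A,B] and any formula C, the theory U proves:*

- **(G1)** G(x) ↔ A(x) ∧ ∀y (B(x,y) → G(y));
- **(G2)** *if C⊆A and C is B-closed, then C⊆G.*

*Proof.* The list 0 witnesses B\*(x,x). If s witnesses B\*(x,y) and B(y,z) holds, then ⟨y,s⟩ witnesses B\*(x,z).

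We also have *path induction*: if C is B-closed, then C(x) and B\*(x,y) imply C(y). To see this, induct on the witness, for all y simultaneously. The witness 0 forces x=y. A witness ⟨y′,s⟩ gives B(y′,y), and s witnesses B\*(x,y′). This proves path induction, and (G2) follows.

Path induction applied to B\*(x,·) shows that B(x,y) and B\*(y,z) imply B\*(x,z). Together with reflexivity, this gives the forward direction of (G1). Consequently the right-hand side of (G1) is B-closed. It is contained in A, so (G2) gives the converse. ∎

Call Ψ(Z,z) *conjunctive* if it is built from Z-free formulas and atoms Z(t) by ∧, ∀, and implications with Z-free antecedent.

**Lemma 6.** *A conjunctive Ψ has a greatest fixed point definable in U, uniformly in the Z-free parts of Ψ.*

*Proof.* Every conjunctive formula is equivalent to A ∧ ∀y(B(y)→Z(y)) for some Z-free A and B. The pair (A,B) is found recursively:

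| Formula | A | B |
|---|---|---|
| Z-free θ | θ | ⊥ |
| Z(t) | ⊤ | y=t |
| θ₀∧θ₁ | A₀∧A₁ | B₀∨B₁ |
| ∀x θ₀ | ∀x A₀ | ∃x B₀ |
| η→θ₀ | η→A₀ | η∧B₀ |

Now apply Lemma 5. ∎

**Lemma 7.** *Let Θ(E,g) be built from L-formulas and atoms E(t) by ∧, ∨, ∃. There is an L-formula D such that T proves D(g) ↔ Θ(D,g).*

*Proof.* Write g ε s for ∃t ⟨g,t⟩⊑s. The list 0 has no members. For a list s, the members of ⟨h,s⟩ are h and the members of s. Write Θ(s,g) for Θ with E(t) replaced by t ε s, and put

B(s,s′) :≡ ∃g (s′=⟨g,s⟩ ∧ Θ(s,g)).

Call s a *derivation* if B\*(0,s). Derivations are lists, by path induction. Let D(g) say that g is a member of some derivation. Path induction and monotonicity of Θ give D(g)→Θ(D,g).

For any derivations s and t, some derivation contains the members of both. To prove this, fix s and use path induction on t. For t=0 take s. If u works for t and B(t,⟨g,t⟩) holds, then ⟨g,u⟩ is a derivation by monotonicity, and it works for ⟨g,t⟩.

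By induction on the formula Θ, it follows that Θ(D,g) implies Θ(s,g) for some derivation s. Then ⟨g,s⟩ is a derivation, so D(g). ∎

## 4. Programs and realizability

### Programs

Let App(e,x,y) be a new symbol. A *program* M is a formula built from **arbitrary L-formulas** and App-atoms by ∧, ∨, ∃, with a distinguished output variable. We write it as M⇓y. A program may have many outputs, or none. We use the following notation, with fresh auxiliary variables.

| Program | y is an output if |
|---|---|
| an L-term t | y=t |
| M·N | ∃u,v (M⇓u ∧ N⇓v ∧ App(u,v,y)) |
| ⟨M,N⟩ | ∃u,v (M⇓u ∧ N⇓v ∧ y=⟨u,v⟩) |
| let u←M in N | ∃w (M⇓w ∧ ∃u (w=u ∧ N⇓y)) |
| let ⟨u,v⟩←M in N | ∃w (M⇓w ∧ ∃u,v (w=⟨u,v⟩ ∧ N⇓y)) |
| case(M; u₀.N₀, u₁.N₁) | ∃w (M⇓w ∧ ⋁ᵢ ∃uᵢ (w=⟨τᵢ,uᵢ⟩ ∧ Nᵢ⇓y)) |
| choose x with χ in M | ∃x (χ ∧ M⇓y) |

In the last line, χ is any formula of the kind allowed in programs. Application associates to the left.

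A *declaration* has the form cᵢ(**z**)·x := Mᵢ. Here cᵢ(**z**) is the L-term ⟨τᵢ,**z**,0⟩, and the free variables of Mᵢ, other than its output, are among **z**,x. Different declarations have different tags. The terms cⱼ may occur in any Mᵢ, so recursion is allowed.

Given finitely many declarations, read App(e,x,y) as E(⟨e,x,y⟩) and apply Lemma 7 to

Θ(E,g) :≡ ⋁ᵢ ∃**z**,x,y (g=⟨cᵢ(**z**),x,y⟩ ∧ Mᵢ⇓y).

By (L1), this gives an L-definition of App for which T proves

$$\mathrm{App}(c_i(\mathbf z),x,y)\leftrightarrow M_i{\Downarrow}y.\tag{1}$$

The expression λx.M denotes the term cᵢ(**z**) of a new declaration cᵢ(**z**)·x := M, where **z** lists the remaining free variables of M.

To translate a proof, we first collect the finitely many declarations required below, and then define App. The declarations depend only on the syntax of the proof. They never mention realizability formulas, so there is no circularity.

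### Realizability

Suppose that, for each predicate P outside L, a U-formula e⊩P(**x**) has been chosen. Write

M▷φ :≡ ∃y M⇓y ∧ ∀y (M⇓y → y⊩φ).

Thus M has an output, and all its outputs realize φ. Define ⊩ as follows.

| Formula | e realizes it if |
|---|---|
| an L-atom, or ⊥ | the formula itself holds |
| φ∧ψ | ∃u,v e=⟨u,v⟩ ∧ ∀u,v (e=⟨u,v⟩ → u⊩φ ∧ v⊩ψ) |
| φ₀∨φ₁ | ∃u (e=⟨τ₀,u⟩ ∨ e=⟨τ₁,u⟩) ∧ ⋀ᵢ ∀u (e=⟨τᵢ,u⟩ → u⊩φᵢ) |
| ∃x φ | ∃x,u e=⟨x,u⟩ ∧ ∀x,u (e=⟨x,u⟩ → u⊩φ) |
| φ→ψ | ∀u (u⊩φ → e·u▷ψ) |
| ∀x φ | ∀x (e·x▷φ) |

In the clauses for ∧, ∨ and ∃, the existential quantifiers govern only the first conjunct, which is an L-formula. By (L1), these three clauses are equivalent to the usual ones. Realizability commutes with substitution of terms.

We use three immediate facts without comment.

- For a term t, t▷φ is equivalent to t⊩φ.
- If M has an output and N(u)▷φ for every output u of M, then (let u←M in N(u))▷φ.
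- By (1), (λx.M)·x and M have the same outputs.

For each L-formula φ, define a program S(φ):

- S(φ) = 0 for atoms and ⊥;
- S(φ∧ψ) = ⟨S(φ),S(ψ)⟩;
- S(φ→ψ) = λd.S(ψ), with d fresh;
- S(∀x φ) = λx.S(φ);
- S(∃x φ) = choose x with φ in ⟨x,S(φ)⟩;
- S(φ₀∨φ₁)⇓y means ⋁ᵢ (φᵢ ∧ ⟨τᵢ,S(φᵢ)⟩⇓y).

**Lemma 8.** *Let φ be an L-formula, and include the declarations of S(θ) for all subformulas θ of φ. Then T proves*

(a) e⊩φ → φ,  (b) φ → S(φ)▷φ.

*Proof.* Use simultaneous induction on φ. Atoms, ∧ and ∀ are immediate. So is (a) for ∨ and ∃.

Suppose ∃x φ. For *every* x satisfying φ, the induction hypothesis gives S(φ)▷φ. Hence every output of S(∃x φ) is a realizer. There is an output because some such x exists. The same argument proves (b) for ∨.

Suppose e⊩φ→ψ and φ. By (b) there is u⊩φ. Then e·u has an output realizing ψ, so ψ holds by (a).

Finally, suppose φ→ψ and u⊩φ. Then φ holds by (a), hence ψ holds, and S(ψ)▷ψ by (b). So λd.S(ψ) realizes φ→ψ. ∎

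For a given proof, we include these declarations for its conclusion, its T-axioms, the relations from 𝒲 that it uses, and δ when present.

## 5. Soundness

**Lemma 9.** *Suppose that each axiom χ used in a proof of an L-sentence σ has a program M with U ⊢ M▷χ. Then U ⊢ σ.*

*Proof.* Assign a fresh variable to each formula that occurs as an assumption. For each line Γ⊢φ we construct a program M such that U proves: if the assigned variables realize Γ, then M▷φ.

An assumption receives its variable, and weakening leaves the program unchanged. For the logical rules, let M, N, Nᵢ be the programs of the premises. Let u, uᵢ be the variables of discharged assumptions, x the eigenvariable, and t the instantiating term.

| Connective | Introduction | Elimination |
|---|---|---|
| ∧ | ⟨M,N⟩ | let ⟨v₀,v₁⟩←M in vᵢ |
| ∨ | ⟨τᵢ,M⟩ | case(M; u₀.N₀, u₁.N₁) |
| → | λu.M | M·N |
| ∀ | λx.M | M·t |
| ∃ | ⟨t,M⟩ | let ⟨x,u⟩←M in N |

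Each entry is verified by the corresponding realizability clause and the three facts above.

Ex falso is sound because M▷⊥ implies ⊥. The program 0 realizes t=t. Since M▷s=t implies s=t, the rule for replacing equals can keep the program of its other premise.

At the last line we have M▷σ. So σ has a realizer, and Lemma 8(a) gives σ. ∎

The T-axioms are realized by Lemma 8(b). For the remaining axioms we suppress parameters, since universal closures are realized by prefixing λ's.

**Lemma 10.** *Every instance of TI(≺), for ≺ in 𝒲, is realized in U.*

*Proof.* Declare

h(f)·x := f·x·(λy.λd. h(f)·y).

Let f realize the premise of TI for φ. Suppose h(f)·y▷φ(y) for all y≺x. By Lemma 8(a), any realizer of y≺x gives y≺x. Hence λy.λd.h(f)·y realizes ∀y(y≺x→φ(y)), and so h(f)·x▷φ(x).

By TI in U, this holds for every x. Thus λf.h(f) realizes the instance. ∎

Let X be strictly positive in Φ(X,x). For a formula Z(z), let $\Vdash^Z$ and $\rhd^Z$ denote realizability with e⊩X(t) read as Z(⟨e,t⟩). Define

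$$\Phi^r(Z,z):\equiv\forall e,x\,\big(z=\langle e,x\rangle\to e\cdot0\ \rhd^Z\ \Phi(X,x)\big).$$

**This formula is conjunctive.** Indeed, the realizability clauses apply ∨ and ∃ only to L-formulas. Their antecedents are equations, output conditions, and formulas u⊩η where η is an antecedent in Φ. None of these contains Z.

**Lemma 11.** *Interpret e⊩P(x) as Q(⟨e,x⟩). If Q is a greatest fixed point of Φ^r in U, then (Fix) and all instances of (Coind) for P are realized in U. The realizing programs do not depend on Q.*

*Proof.* The fixed point property of Q gives

e⊩P(x) ↔ e·0▷Φ(P,x).

So λx.⟨λe.e·0, λu.λd.u⟩ realizes (Fix).

For (Coind), reserve a declaration term c(f,x,u), whose arguments also include any parameters of Φ. Define programs $m_\theta(w)$ for the subformulas θ in strictly positive position in Φ. If θ is X-free, put $m_\theta(w)=w$. Otherwise put

$$
\begin{aligned}
m_{X(t)}(w)&=c(f,t,w),\\
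m_{\theta_0\wedge\theta_1}(w)&=\text{let }\langle u,v\rangle\leftarrow w\text{ in }\langle m_{\theta_0}(u),m_{\theta_1}(v)\rangle,\\
m_{\theta_0\vee\theta_1}(w)&=\text{case}\big(w;\ u.\langle\tau_0,m_{\theta_0}(u)\rangle,\ u.\langle\tau_1,m_{\theta_1}(u)\rangle\big),\\
m_{\exists y\,\theta}(w)&=\text{let }\langle y,u\rangle\leftarrow w\text{ in }\langle y,m_\theta(u)\rangle,\\
m_{\forall y\,\theta}(w)&=\lambda y.\ \text{let }v\leftarrow w\cdot y\text{ in }m_\theta(v),\\
m_{\eta\to\theta}(w)&=\lambda u.\ \text{let }v\leftarrow w\cdot u\text{ in }m_\theta(v).
\end{aligned}
$$

Now declare

$$c(f,x,u)\cdot d:=\text{let }w\leftarrow f\cdot x\cdot u\text{ in }m_\Phi(w).$$

Given any formula ψ, put

Z(z) :≡ ∃x,u (z=⟨c(f,x,u),x⟩ ∧ u⊩ψ(x)).

Induction on θ shows

$$w\Vdash\theta(\psi)\ \to\ m_\theta(w)\ \rhd^Z\ \theta(X).\tag{2}$$

For X-free θ the two notions of realizability coincide. For X(t), statement (2) holds by the definition of Z. For η→θ, the antecedent η is X-free, so $u\Vdash^Z\eta$ gives w·u▷θ(ψ); the induction hypothesis then applies to each output of w·u. The case of ∀ is the same, with w·y. For ∧, ∨ and ∃, apply the induction hypothesis to the components of w.

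Suppose now that f⊩∀x(ψ(x)→Φ(ψ,x)). If u⊩ψ(x), then f·x·u▷Φ(ψ,x). By (1) and (2),

$$c(f,x,u)\cdot0\ \rhd^Z\ \Phi(X,x).$$

Thus Z⊆Φ^r(Z,·), and therefore Z⊆Q. This says that u⊩ψ(x) implies c(f,x,u)⊩P(x). Hence λf.λx.λu.c(f,x,u) realizes (Coind). ∎

## 6. Conservativity

**Proof of the first assertion of Theorem 2.** Let π be a T^ν-proof of an L-sentence σ. List its predicates P₁,…,Pₘ, with operators Φ₁,…,Φₘ, in order of definition. Collect the declarations for π, define App, and take U=T.

Suppose realizability has been defined by L-formulas for P₁,…,Pⱼ₋₁. Then $\Phi_j^r$ is a conjunctive formula of L(Z). By Lemma 6 it has an L-definable greatest fixed point Qⱼ. Interpret e⊩Pⱼ(x) as Qⱼ(⟨e,x⟩).

After m steps, Lemmas 8, 10 and 11 realize all axioms of π. By Lemma 9, T proves σ. ∎

**Proof of Theorem 3.** Take $U=T^{\rm rec}_\prec$. Given a $T^\nu_\prec$-proof of an L-sentence, define App as before. Consider a predicate P of the proof, with operator Φ(X,Y,a,x).

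Form $\big(\Phi(X,P_{\prec a},a,x)\big)^r$, provisionally reading v⊩P(b,y) as Y(b,⟨v,y⟩). Call the result Ψ(Z,Y,a,z). It is conjunctive in Z. Lemma 6 gives a formula θ(Y,a,z) of L(Y) that defines its greatest fixed point, whatever U-formula is substituted for Y.

The theory U has a predicate H such that

$$\delta(a)\to\forall z\,\big(H(a,z)\leftrightarrow\theta(H_{\prec a},a,z)\big).$$

Interpret v⊩P(b,y) as H(b,⟨v,y⟩).

Every occurrence of Y in Ψ lies in a conjunction of the form

(u⊩b≺a) ∧ Y(b,⟨v,y⟩).

By Lemma 8(a), the first conjunct implies b≺a. Therefore U proves

$$\Psi(Z,H_{\prec a},a,z)\leftrightarrow\Psi(Z,H,a,z).$$

So, assuming δ(a), the predicate H(a,·) is the greatest fixed point of Ψ(Z,H,a,z). This is the hypothesis of Lemma 11, with parameter a.

The axioms for P have the form ∀a(δ(a)→χ). Lemma 11 gives a program M with δ(a)→M▷χ. By Lemma 8(a) for δ, the term λa.λd.M realizes the axiom. Lemmas 8–10 finish the proof. The converse inclusion holds because $T^{\rm rec}_\prec$ is a subtheory of $T^\nu_\prec$. ∎

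## 7. The polynomial bound

The formulas Qⱼ of Section 6 can have exponential size, because each may use earlier ones several times. We now define them all at once.

**Lemma 12.** *Let Ψ₁(z),…,Ψₘ(z) have z as their only free variable. Suppose Ψⱼ is built by ∧, →, ∀ from L-formulas and atoms Qᵢ(t) with i≤j, and that Qⱼ is strictly positive in Ψⱼ.*

*In polynomial time one can construct L-formulas $\hat Q_1,\dots,\hat Q_m$ that, substituted for the Qⱼ, satisfy (Fix) and (Coind) for these operators in T. The proofs of (Fix), and of any given L-instance of (Coind), can also be constructed in polynomial time.*

*Proof.*

**Step 1: a graph of subformulas.** A *node* is a subformula occurrence in some Ψⱼ. Maximal L-subformulas and Q-atoms count as leaves. Give each node θ its own tag, and let [θ] be the tuple consisting of that tag, the free variables of θ, and 0.

Let A(s) be the conjunction, over the L-leaves θ, of ∀**z**(s=[θ]→θ). Here and below, **z** lists the variables of the codes involved.

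Let B₀(s,t) be the disjunction of the formulas ∃**z**(s=p ∧ t=q) for the following edges from p to q:

- from [θ₀∧θ₁] to [θ₀] and to [θ₁];
- from [∀y θ] to [θ], with y among the quantified variables;
- from [Qᵢ(r)] to [Ψᵢ](r), which is [Ψᵢ] with r substituted for z.

Let B₁(s,u,t) be the disjunction, over the non-leaf nodes η→θ, of

∃**z** (s=[η→θ] ∧ u=[η] ∧ t=[θ]).

We call u the *test* on this edge. For a unary predicate Y, put

$$B_Y(s,t):\equiv B_0(s,t)\vee\exists u\,\big(B_1(s,u,t)\wedge Y(u)\big),\qquad \Gamma(Y):\equiv G[A,B_Y].$$

The predicate Y occurs **exactly once** in Γ(Y), and its argument is a variable. Define R₀=⊤ and Rₖ₊₁=Γ(Rₖ). Apart from variable names, Rₖ has size O(k·|Γ|).

**Step 2: stabilization.** Let ℓ be one more than the number of nodes. Suppose a node of Ψⱼ lies in the antecedents of exactly d implications. Give it rank jℓ−d.

Rank does not increase along an edge. For an edge from an atom Qⱼ in Ψⱼ, this holds because d=0 by strict positivity. For an atom Qᵢ with i<j, it holds because iℓ<jℓ−d. The other edges preserve rank. The test on an edge has strictly smaller rank than its source.

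Let Kₖ(s) be the disjunction of ∃**z** s=[θ] over the nodes of rank below k. For any L-formulas Y and Y′, T proves:

> If Y and Y′ agree on Kₖ, then Γ(Y) and Γ(Y′) agree on Kₖ₊₁.

Indeed, on sources in Kₖ₊₁ the relations $B_Y$ and $B_{Y'}$ coincide, and their targets lie in Kₖ₊₁. By (G1), the conjunction of Kₖ₊₁ and Γ(Y) is therefore $B_{Y'}$-closed and contained in A. By (G2) it is contained in Γ(Y′). The other direction is symmetric.

Since K₀ is empty, it follows successively that Rₖ and Rₖ₊₁ agree on Kₖ. Put $R=R_{m\ell+1}$ and G=Γ(R). Then R and G agree on the codes of all nodes.

**Step 3: the fixed point axioms.** By this agreement, (G1) and (L1), T proves

$$
\begin{aligned}
G([\theta])&\leftrightarrow\theta\quad\text{for an $L$-leaf }\theta,\\
G([\theta_0\wedge\theta_1])&\leftrightarrow G([\theta_0])\wedge G([\theta_1]),\\
G([\forall y\,\theta])&\leftrightarrow\forall y\,G([\theta]),\\
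G([\eta\to\theta])&\leftrightarrow\big(G([\eta])\to G([\theta])\big),\\
G([Q_i(r)])&\leftrightarrow G([\Psi_i](r)).
\end{aligned}
$$

Define $\hat Q_i(z):\equiv G([\Psi_i](z))$. Let $\hat\theta$ be θ with each Qᵢ replaced by $\hat Q_i$. Induction on nodes gives

$$G([\theta])\leftrightarrow\hat\theta.\tag{3}$$

For θ=Ψⱼ, this is (Fix).

**Step 4: coinduction.** Fix j and an L-formula Z. For a node θ of Ψⱼ, let $\theta^Z$ result from replacing Qⱼ by Z and each earlier Qᵢ by $\hat Q_i$. Assume $Z\subseteq\Psi_j^Z$, and put

$$C(s):\equiv G(s)\vee\bigvee_{\theta\text{ a node of }\Psi_j}\exists\mathbf z\,\big(s=[\theta]\wedge\theta^Z\big).$$

We check that every s in C satisfies A and has all its $B_R$-successors in C. If G(s) holds, use (G1). In the remaining cases s=[θ] and $\theta^Z$ holds. If θ does not contain Qⱼ, then (3) gives G(s) again. If θ contains Qⱼ, it is not an L-leaf, so A(s) holds. Its successors are handled as follows.

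- If θ is a conjunction or a universal formula, its successors are in C by $\theta^Z$.
- If θ is η→θ′, an edge requires R([η]). This gives G([η]), and hence $\hat\eta$. By strict positivity, $\hat\eta$ is $\eta^Z$. So $\theta'^Z$ holds.
- If θ is Qⱼ(r), then Z(r) holds. The assumption gives $\Psi_j^Z(r)$.

By (G2), C⊆G. Hence $Z\subseteq\Psi_j^Z\subseteq\hat Q_j$, which is (Coind).

**Size.** Every formula above has polynomial size. The argument uses polynomially many substitution instances of the fixed proof of Lemma 5. The rest consists of polynomially many case distinctions over nodes and comparisons of tuples by (L1). All of it can be written down in polynomial time. ∎

**Proof of the second assertion of Theorem 2.** Let π have size n, including its list of definitions. "Polynomial" below means polynomial in n.

*Programs.* In Lemma 9, replace the program M of each line by (λd.M)·0, with d fresh, before using it in later lines. This preserves its outputs. The replacement contains only a tag and a list of variables, and those variables come from π or are assumption variables. So reusing lines causes no repeated growth.

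The programs S(φ) and $m_\theta$ use each recursive subprogram at most once. Hence there are polynomially many declarations, each of polynomial size. Lemma 7 is applied once. Its proof consists of a fixed number of schematic arguments and inductions on Θ. It therefore yields App and the proofs of (1) in polynomial time.

*Realizability.* Keep Q₁,…,Qₘ as predicate symbols, and interpret e⊩Pⱼ(x) as Qⱼ(⟨e,x⟩). Let U consist of T, TI, and (Fix) and (Coind) for Qⱼ with respect to $\Phi_j^r$.

Each realizability clause mentions each immediate subformula once, so all translated formulas have polynomial size. The proofs of Lemmas 8–11 have polynomially many steps, indexed by lines of π or by subformulas. Each step follows from earlier ones by a fixed schematic derivation, together with manipulations of quantifier blocks and tuples of polynomial length. We thus obtain a U-proof of the conclusion of π in polynomial time.

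*Elimination.* The formulas $\Psi_j=\Phi_j^r(Q_j,z)$ satisfy the hypotheses of Lemma 12, since realizability applies ∨ and ∃ only to L-formulas. Substitute $\hat Q_j$ for Qⱼ throughout the U-proof, using fresh bound variables. This is a single simultaneous substitution, so it increases size by a polynomial factor.

Instances of TI become L-instances. Lemma 12 supplies proofs of the translated (Fix) and (Coind) axioms. The result is the required proof, and Theorems 1 and 2 follow. ∎

## 8. Collection

**Proof of Theorem 4.** Allow bounded universal quantifiers ∀x∈t in programs, and in the formula Θ of Lemma 7. We first check that Lemma 7 remains true.

We use the class inductive definition theorem of CZF [1]. It states that for every definable class J of pairs there is a smallest definable class D such that ⟨a,g⟩∈J and a⊆D imply g∈D. By minimality, g∈D holds exactly when such a set a exists.

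Take J={⟨a,g⟩ : Θ(a,g)}, reading E(t) as t∈a. Induction on Θ gives

Θ(D,g) ↔ ∃a (a⊆D ∧ Θ(a,g)).

The case of ∧ uses binary unions. The case of ∀x∈t uses Strong Collection and Union. Hence D is a fixed point of Θ, and App is again L-definable.

Sections 4–6 now apply unchanged. It remains to realize Strong Collection:

∀x∈a ∃y φ → ∃b (∀x∈a ∃y∈b φ ∧ ∀y∈b ∃x∈a φ).

Let F(x,y,u) be f·x·0⇓⟨y,u⟩. Define

- C(b) :≡ ∀x∈a ∃y∈b ∃u F ∧ ∀y∈b ∃x∈a ∃u F,
- p = λx.λd. choose y with y∈b in (choose u with F in ⟨y,⟨0,u⟩⟩),
- q = λy.λd. choose x with x∈a in (choose u with F in ⟨x,⟨0,u⟩⟩).

Suppose f realizes the premise. For x∈a there are y and u with F(x,y,u), and every such pair satisfies u⊩φ(x,y). Once App is defined, F is an L-formula. So Strong Collection in T gives a set b with C(b).

For *every* b with C(b), the terms p and q realize the two conjuncts of the conclusion. Therefore

λf. choose b with C(b) in ⟨b,⟨p,q⟩⟩

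realizes Strong Collection. Lemma 9 completes the proof. ∎

## References

1. P. Aczel and M. Rathjen, *Notes on constructive set theory*, Institut Mittag-Leffler Report 40, 2000/2001.
2. T. Arai, Some results on cut-elimination, provable well-orderings, induction and reflection, *Ann. Pure Appl. Logic* 95 (1998).
3. T. Arai, Quick cut-elimination for strictly positive cuts, *Ann. Pure Appl. Logic* 162 (2011); arXiv:1010.4111.
4. T. Arai, Intuitionistic fixed point theories over set theories, *Arch. Math. Logic* 54 (2015); arXiv:1312.1133.
5. J. Avigad, Eliminating definitions and Skolem functions in first-order logic, *ACM Trans. Comput. Logic* 4 (2003).
6. B. van den Berg and L. van Slooten, Arithmetical conservation results, *Indag. Math.* 29 (2018); arXiv:1706.05901.
7. U. Berger and H. Tsuiki, Intuitionistic fixed point logic, *Ann. Pure Appl. Logic* 172 (2021).
8. W. Buchholz, An intuitionistic fixed point theory, *Arch. Math. Logic* 37 (1997), 21–27.
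9. W. Buchholz, S. Feferman, W. Pohlers and W. Sieg, *Iterated Inductive Definitions and Subsystems of Analysis*, Lecture Notes in Math. 897, Springer, 1981.
10. L. Cohen, S. Abreu Faro and R. Tate, The effects of effects on constructivism, *Electron. Notes Theor. Comput. Sci.* 347 (2019).
11. S. Feferman, Iterated inductive fixed-point theories: application to Hancock's conjecture, in *Patras Logic Symposion*, North-Holland, 1982.
12. N. Goodman, Relativized realizability in intuitionistic arithmetic of all finite types, *J. Symbolic Logic* 43 (1978), 23–44.
13. M. Granberg Olsson, *Fixed IDs about Truth: Truth and Fixpoints over Intuitionistic Arithmetic*, PhD thesis, University of Gothenburg, 2025.
14. M. Granberg Olsson and G. E. Leigh, Revisiting the conservativity of fixpoints over intuitionistic arithmetic, arXiv:2110.08240.
15. Y. Moschovakis, Abstract first order computability I, *Trans. Amer. Math. Soc.* 138 (1969).
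16. C. Rüede and T. Strahm, Intuitionistic fixed point theories for strictly positive operators, *Math. Logic Quart.* 48 (2002).
17. P. Sabelli, A topological reading of inductive and coinductive definitions in Dependent Type Theory, arXiv:2404.03494.
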